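\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\begin{document}

\title[Sharp bounds for gaps problems]{Sharp bounds for higher dimensional gaps problems and frequencies of patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant depending only on $d$, the largest number of distinct gaps between the values modulo one of a linear form on an $n_1\times\cdots\times n_d$ box. For a cube of side $N$ the answer is $N^{\lfloor d/2\rfloor}$, and the same exponent holds for every rational polytope. We show that a 1993 conjecture of Geelen and Simpson is false in every dimension $d\ge3$, and we prove a corrected version which is sharp up to an additive constant. As a consequence we find, with no Diophantine hypothesis, the largest possible growth exponent of the frequency spectrum of a cut and project set whose window is an integer parallelotope.
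\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Steinhaus Theorem, or three gap theorem \cite{Sos,Sur,Swi}, says that the points $0,\alpha,\ldots,(N-1)\alpha$ cut the circle into arcs of at most three lengths. Much of its usefulness comes from the fact that it holds for every $\alpha$. Its higher dimensional version concerns linear forms. Given $\alpha\in\R^d$ and a bounded set $A\subseteq\R^d$, we call the components of
\[(\R/\Z)\setminus\{x\cdot\alpha \bmod 1: x\in A\cap\Z^d\}\]
\emph{gaps}, and we write $G(\alpha,A)$ for the number of distinct lengths which they have. These numbers count the level spacings of harmonic oscillators \cite{BHJRS}. Haynes, Koivusalo, Sadun and Walton \cite{HKSW} showed that they also count the frequencies of patches in cut and project sets, the standard models of quasicrystals.

Work on this problem has gone in two directions. In the first, one makes an assumption on $\alpha$. For dilates $rA$ of a convex body, Boshernitzan and Dyson proved that $G(\alpha,rA)$ is bounded when $\alpha$ is badly approximable (see \cite{BHJRS}). For almost every $\alpha$ it is at most a power of $\log r$ \cite{HKSW}, although for $d\ge2$ it is unbounded, by a theorem of Haynes and Marklof \cite{HM}. Forms with cubic coefficients have recently been studied by Haynes \cite{Hay}. Some assumption is needed for such small bounds, since the examples in \cite{BHJRS} and \cite{HKSW} grow like powers of $r$.

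In the second direction one asks for bounds which, like the original theorem, hold for every $\alpha$. Geelen and Simpson \cite{GS} proved that an $n_1\times n_2$ rectangle of integer points gives at most $n_1+3$ lengths. They conjectured that an $n_1\times\cdots\times n_d$ box gives at most
\begin{equation}\label{EQ.GS}
n_1\cdots n_{d-1}+C_d,
\end{equation}
with $C_d$ depending only on $d$ (see also \cite[Section 1.3]{BHJRS}). Chevallier \cite{Che} came close to this, with the bound
\begin{equation}\label{EQ.Che}
n_1\cdots n_{d-1}+3n_1\cdots n_{d-2}+1.
\end{equation}
A sumset inequality of Balog, Granville and Solymosi \cite{BGS} gives a constant times $(n_1\cdots n_d)^{1/2}$, which is better for boxes close to cubes. To our knowledge these are the best uniform bounds in the literature. They leave open both the conjecture and the order of growth, which for a three dimensional cube could be anything between $N$ and $N^{3/2}$.

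In this paper we find the order of growth for every box, and we settle the conjecture. \emph{The main idea is to attach to every gap length two boxes of complementary shapes, in such a way that the boxes of each kind are pairwise disjoint.} The two boxes cannot both be small in the same direction, and this limits how many lengths there can be.

\subsection{Definitions and results}
For $n=(n_1,\ldots,n_d)\in\N^d$ let
\[B(n)=\prod_{i=1}^d\{0,\ldots,n_i-1\}\quad\text{and}\quad G^*(n)=\max_{\alpha\in\R^d}G(\alpha,B(n)).\]
For $I\subseteq\{1,\ldots,d\}$ write $n_I=\prod_{i\in I}n_i$, with $n_\emptyset=1$, and define
\[\mu(n)=\max_I\ \min\{n_I,\,n_{I^c}\}.\]
In words, we split the side lengths into two groups whose products are as close as possible, and we take the smaller product.

\begin{theorem}\label{THM.Order}
For every $d\ge1$ there is a constant $C_d$ such that, for all $n\in\N^d$,
\[\mu(n)\le G^*(n)\le C_d\,\mu(n).\]
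In particular, for a cube of side $N$ the largest possible number of distinct gaps has order $N^{\lfloor d/2\rfloor}$.
\end{theorem}

For $d=1$ we have $\mu(n)=1$, and for $d=2$ we have $\mu(n)=\min\{n_1,n_2\}$, in agreement with the two classical theorems. For $n_1\le n_2\le n_3$ we have $\mu(n)=\min\{n_1n_2,n_3\}$. The theorem also applies to gaps on the line, since $\alpha$ may be taken very small. For example, a harmonic oscillator with $d$ degrees of freedom has on the order of $T^d$ states of energy at most $T$, but only $O(T^{\lfloor d/2\rfloor})$ distinct spacings between these energy levels.

The conjecture of Geelen and Simpson is a finer statement, and by Theorem \ref{THM.Order} it is only in question when $n_d$ is large. Our next result gives the answer in that range. Write
\[\Sigma(n)=n_1+n_1n_2+\cdots+n_1n_2\cdots n_{d-1}.\]

\begin{theorem}\label{THM.Exact}
Let $d\ge2$. For all $n\in\N^d$,
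\[G^*(n)\le\Sigma(n)+2^d+1.\]
If $n_1\ge2$ and $n_{j+1}>4^{j-1}n_1\cdots n_j$ for $1\le j<d$, then
\[G^*(n)\ge\Sigma(n)+2.\]
In particular the conjectured bound \eqref{EQ.GS} is false for every $d\ge3$.
\end{theorem}

Thus the second term of \eqref{EQ.Che} cannot be removed, but its correct coefficient is $1$, and the same is true of all the lower terms.

The exponent $\lfloor d/2\rfloor$ is not special to cubes. By a \textbf{polytope} we mean a compact convex polytope with nonempty interior, and we call it \textbf{rational} if its facets have normal vectors in $\Z^d$.

\begin{theorem}\label{THM.Poly}
Let $d\ge2$, let $P\subseteq\R^d$ be a polytope with $s$ facets, and let $\mc U\subseteq\R^d$ be a nonempty open set. For all sufficiently large $r$,
\[\max_{\alpha\in\mc U}G(\alpha,rP)\gg_{P,\mc U} r^{\lfloor d/2\rfloor}.\]
If $P$ is rational then, for all $\alpha\in\R^d$ and $r\ge2$,
\[G(\alpha,rP)\ll_P r^{\lfloor d/2\rfloor}(\log r)^{2s}.\]
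\end{theorem}

For our last result we use the setting of \cite{HKSW}. Let $E\subseteq\R^k$ be the graph of a linear map $L:\R^d\to\R^{k-d}$, and suppose that $E$ is \textbf{totally irrational}, that is, $E+\Z^k$ is dense. Fix a \textbf{window} $\mc W\subseteq\R^{k-d}$ and a translate of $\Z^k$ which misses the boundary of the strip $E+(\{0\}\times\mc W)$. The points of this translate which lie in the strip are sent to $E$ by a projection which is injective on $\Z^k$, and their images form the \textbf{cut and project set} $Y$.

Let $P\subseteq\R^d$ be a polytope with $0$ in its interior. The \textbf{type 2 patch} of size $r$ at $y\in Y$ consists of the points of $Y$ whose lifts differ from the lift of $y$ by a vector with first $d$ coordinates in $rP$. Up to translation, each such patch occurs at a well defined proportion of the points of $Y$, its frequency. The set $\xi_2(r)$ of these frequencies is the \textbf{frequency spectrum}.

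\begin{theorem}\label{THM.Freq}
Let $d\ge2$, let $\mc W$ be a parallelotope generated by integer vectors, and let $P$ be rational. For every totally irrational $E$,
\[\limsup_{r\to\infty}\frac{\log\#\xi_2(r)}{\log r}\le\lfloor d/2\rfloor(k-d),\]
and equality holds for all $L$ in a dense $G_\delta$ set. If $P$ is a box with sides parallel to the axes then $\#\xi_2(r)\le Cr^{\lfloor d/2\rfloor(k-d)}$ for all $r\ge1$, with $C$ independent of $E$.
\end{theorem}

For comparison, the number of patches of size $r$ is typically of order $r^{d(k-d)}$. It was shown in \cite[Theorem 1.3]{HKSW} that $\#\xi_2(r)$ can exceed some positive power of $r$. Theorem \ref{THM.Freq} identifies the largest possible power.

We leave three things open. We do not determine the best additive constant in Theorem \ref{THM.Exact} (for $d=2$ the bound of \cite{GS} is better than ours by $2$). We do not know whether the logarithms in Theorem \ref{THM.Poly} are needed when $d$ is odd; for even $d$ they can be removed by using \cite{BGS}. Finally, we do not treat other windows.

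\subsection{Summary of notation}
We write $\kappa=\lfloor d/2\rfloor$. The symbols $\#A$ and $|A|$ denote cardinality and Lebesgue measure, $\{x\}$ is the fractional part of $x\in\R$, and $e_1,\ldots,e_d$ is the standard basis. Inequalities between vectors are taken coordinatewise, and $[a,b]=\{x:a\le x\le b\}$. Constants implied by $\ll$ and $O(\cdot)$ depend only on $d$, except in Section \ref{SEC.Poly}.

\section{Results from combinatorics and convex geometry}

We collect three facts which have nothing to do with gaps. In the first, monotone means nondecreasing or nonincreasing.

\begin{lemma}\label{LEM.ES}
Let $q\ge0$. Any sequence of more than $2^{2^q}$ points of $\R^q$ has a subsequence of three terms which is monotone in each coordinate.
\end{lemma}
\begin{proof}
By the Erd\H{o}s--Szekeres Theorem \cite{ES}, a sequence of more than $m^2$ real numbers has a monotone subsequence of more than $m$ terms. Apply this to one coordinate after another.
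\end{proof}

\begin{lemma}\label{LEM.John}
Let $M,M'\subseteq\R^d$ be bounded open convex sets, symmetric about $0$, with $\lambda^{-1}M\subseteq M'\subseteq\lambda M$. Then
\[|M+M'|\ll\lambda^{\kappa}\max\{|M|,|M'|\}.\]
\end{lemma}
\begin{proof}
By John's Theorem \cite{John}, each of the two sets lies between a centered ellipsoid and its dilate by $\sqrt d$. At the cost of constants we may therefore suppose that both are ellipsoids. After a linear map, $M$ is the unit ball and $M'$ has semi-axes $\rho_1,\ldots,\rho_d$ along the coordinate axes, with $\lambda^{-1}\ll\rho_i\ll\lambda$. Then
\[\frac{|M+M'|}{|M|}\ll\prod_i\max\{1,\rho_i\}\quad\text{and}\quad\frac{|M+M'|}{|M'|}\ll\prod_i\max\{1,\rho_i^{-1}\}.\]
One of these products has at most $\kappa$ factors different from $1$.
\end{proof}

For a face $F$ of a polytope $P$, let $T(F)$ be the linear subspace parallel to the affine hull of $F$. Let $K(F)$ be the cone generated by $P-x$, where $x$ is any point in the relative interior of $F$.

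\begin{lemma}\label{LEM.Faces}
Let $d\ge2$ and let $P\subseteq\R^d$ be a polytope. There are faces $F_0,F_1$ of $P$, a rational subspace $V$ of dimension $\kappa$, and a linear form $\psi$ on $\R^d$ which is injective on $V\cap\Z^d$, such that:
\begin{enumerate}
\item[(i)] $T(F_0)+T(F_1)=\R^d$, and $V\oplus T(F_j)=\R^d$ for $j=0,1$;
\item[(ii)] some translate of $V$ meets the relative interiors of both faces;
\item[(iii)] $\psi$ is positive on the nonzero vectors of $K(F_0)\cap V$, and negative on the nonzero vectors of $K(F_1)\cap V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_0$ be any face of dimension $d-\kappa$, and write $T_0=T(F_0)$. Choose an interior point $y$ of $P$ which does not lie in $F+T_0$ for any face $F$ with $T(F)+T_0\ne\R^d$. A vertex of the slice $P\cap(y+T_0)$ lies in the relative interior of some face $F$. Since it is a vertex we have $T(F)\cap T_0=\{0\}$, and by the choice of $y$ we have $T(F)+T_0=\R^d$. So $F$ has dimension $\kappa\le d-\kappa$. Let $F_1$ be a face of dimension $d-\kappa$ containing $F$, and write $T_1=T(F_1)$. Then $T_0+T_1=\R^d$, and neither face contains the other.

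For $j=0,1$ choose $x_j$ in the relative interior of $F_j$, and a linear form $\phi_j$ which attains its minimum over $P$ exactly on $F_j$. Put $w=x_1-x_0$ and scale the forms so that $\phi_0(w)=1$ and $\phi_1(w)=-1$. Then $w$ lies in $H=\ker(\phi_0+\phi_1)$, but not in $T_0$ or $T_1$. The form $\phi_j$ is nonzero and vanishes on $T_j$, so it does not vanish on $T_{1-j}$. Hence $H$ is a hyperplane, in which $H\cap T_0$ and $H\cap T_1$ have codimension $\kappa$. Two subspaces of equal dimension have a common complement. Applying this in $H/\R w$, we find a subspace $V\subseteq H$ which contains $w$ and is complementary to both $T_0$ and $T_1$.

Now (i) and (ii) hold. So does (iii), with $\psi=\phi_0$, because $\phi_0=-\phi_1$ on $V$ and $\phi_j$ is positive on $K(F_j)\setminus T_j$. The three conditions are stable under small changes of $V$ and $\psi$. We may therefore make $V$ rational and $\psi$ injective on $V\cap\Z^d$.
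\end{proof}

\section{Gap vectors and the frequency spectrum}\label{SEC.Vectors}

In this section we translate statements about gaps into statements about integer vectors, and we recall their connection with frequencies. We begin by removing degenerate cases.

\begin{lemma}\label{LEM.LSC}
For fixed $A$, the function $\alpha\mapsto G(\alpha,A)$ is lower semicontinuous.
\end{lemma}
\begin{proof}
If each point $x\cdot\alpha$ moves by less than $\epsilon$, where $\epsilon$ is small, then each old gap gives rise to a new gap whose length differs from it by less than $2\epsilon$. Different lengths therefore remain different.
\end{proof}

Consequently, \emph{in proving upper bounds we may assume that $1,\alpha_1,\ldots,\alpha_d$ are linearly independent over $\Q$}. We may also assume that $A$ contains at least two integer points. Write $\ell(v)=\{v\cdot\alpha\}$ for $v\in\Z^d$. This function is injective, and
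\[\ell(v-w)=\ell(v)-\ell(w)\quad\text{whenever}\quad\ell(w)\le\ell(v).\]
For $v\ne0$, let $R_v$ be the set of $t\in A\cap\Z^d$ such that $t+v\in A$ and
\begin{equation}\label{EQ.Empty}
t+w\notin A\quad\text{for all } w\in\Z^d \text{ with }0<\ell(w)<\ell(v).
\end{equation}
Thus $t\in R_v$ means that the gap which begins at $t\cdot\alpha$ ends at $(t+v)\cdot\alpha$, and has length $\ell(v)$. We call $v$ a \textbf{gap vector} if $R_v$ is nonempty. The sets $R_v$ partition $A\cap\Z^d$, and $G(\alpha,A)$ is the number of gap vectors. We say that $w$ is \textbf{shorter} than $v$ if $\ell(w)<\ell(v)$.

When $A=B(n)$ we write
\[N=(n_1-1,\ldots,n_d-1)\quad\text{and}\quad\sigma(v)=N-v.\]

\begin{lemma}\label{LEM.Sym}
If $A=B(n)$ and $t\in R_v$, then $\sigma(v)-t\in R_v$.
\end{lemma}
\begin{proof}
The map $x\mapsto N-x$ preserves the box and induces a reflection of the circle. It takes the gap from $t\cdot\alpha$ to $(t+v)\cdot\alpha$ onto the gap from $(N-t-v)\cdot\alpha$ to $(N-t)\cdot\alpha$.
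\end{proof}

The next lemma is essentially contained in \cite[Lemma 3.2 and Section 4]{HKSW}. We include the short proof. Write $\mc W=M[0,1]^{k-d}$, with $M$ a nonsingular integer matrix, and let $\Lambda=M^{-1}\Z^{k-d}$. The $i$th coordinates of the points of $\Lambda$ form a group $q_i^{-1}\Z$, with $q_i\in\N$. Let $\alpha^{(i)}\in\R^d$ be $q_i$ times the $i$th row of $M^{-1}L$.

\begin{lemma}\label{LEM.Product}
If $E$ is totally irrational then
\[\#\xi_2(r)\le\prod_{i=1}^{k-d}G(\alpha^{(i)},rP).\]
Equality holds if the entries of $L$ are algebraically independent over $\Q$ and $r$ is large.
\end{lemma}
\begin{proof}
To a point of $Y$ with lift $(x,z)\in\R^d\times\R^{k-d}$ assign the point $w=M^{-1}(z-Lx)$ of $(0,1)^{k-d}$. Its patch is described by the set of pairs $(m,\lambda)\in(rP\cap\Z^d)\times\Lambda$ for which
\[w+\lambda-M^{-1}Lm\in(0,1)^{k-d}.\]
Since $\Lambda\supseteq\Z^{k-d}$, knowing this set is the same as knowing the integer parts of the coordinates of all the vectors $w+\lambda-M^{-1}Lm$. This in turn is the same as knowing, for each $i$, which component of
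\[(0,q_i)\setminus\left(\{m\cdot\alpha^{(i)}:m\in rP\cap\Z^d\}+\Z\right)\]
contains $q_iw_i$. The points $w$ are uniformly distributed, because $E$ is totally irrational. So $\xi_2(r)$ is the set of numbers $\prod_i(g_i/q_i)$, where each $g_i$ is a gap length for $\alpha^{(i)}$ and $rP$. This proves the inequality.

Now suppose that the entries of $L$, and hence those of the $\alpha^{(i)}$, are algebraically independent. We have $g_i=v\cdot\alpha^{(i)}+p$, for a gap vector $v\neq0$ and an integer $p$. The vector $(v,p)$ is primitive. Indeed, if it were $j(v',p')$ with $j\ge2$, and if $t\in R_v$, then $t+v'$ would lie in $rP$ by convexity, contrary to \eqref{EQ.Empty}. An equality $\prod g_i=\prod g_i'$ is an identity between polynomials in the $\alpha^{(i)}$. By unique factorization it forces $g_i$ and $g_i'$ to be proportional as polynomials. Both are primitive and take positive values, so they are equal.
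\end{proof}

\section{Proof of Theorem \ref{THM.Order}}

We start with the lower bound, in a form which will also be used in the next section. For a finite set $S\subseteq\Z$, let $g(S)$ be the number of distinct differences between consecutive elements. Suppose that
\[S=\{x\cdot\omega:x\in B(n)\},\qquad\omega\in\N^d,\]
and let $D=\max S$. For $\alpha=\omega/(2D+1)$ the points lie in less than half of the circle, and the remaining gap is longer than all the others. Therefore
\begin{equation}\label{EQ.Wrap}
G^*(n)\ge g(S)+1.
\end{equation}

The next lemma produces a ladder of gaps by perturbing an integer relation. Ladders of this kind appear in the examples of \cite{BHJRS,HM,Hay}. The point here is that the construction keeps the old gaps, so that it can be iterated.

\begin{lemma}\label{LEM.Ladder}
Let $S\subseteq\Z$ have least element $0$ and greatest element $D$. Let $m>D$ be an integer, let $K=2D+1$, and put
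\[S'=(K+1)S+K\{0,\ldots,m-1\}.\]
Then $\#S'=m\,\#S$, $\max S'+1\le4m(D+1)$, and
\[g(S')\ge g(S)+\#\{c\in S:c\le m-2\}.\]
\end{lemma}
\begin{proof}
The elements of $S'$ are the numbers $Kc+y$ with $y\in S$ and $c-m<y\le c$. Since $0\le y<K$, they are distinct and are ordered first by $c$ and then by $y$. The elements with $c=D$ form a translate of $S$, so every difference in $S$ occurs in $S'$. If $c\in S$ and $c\le m-2$, then $Kc+c$ is followed by $K(c+1)$, giving the difference $K-c$. These differences are distinct and greater than $D$. Finally, $\max S'+1\le(2D+2)(D+m)\le4m(D+1)$.
\end{proof}

Choose $I$ with $\mu(n)=n_I\le n_{I^c}$. By expansion in mixed radix, there is an integer linear form in the coordinates indexed by $I$ whose values on the box are $0,\ldots,n_I-1$, and similarly for $I^c$. Apply Lemma \ref{LEM.Ladder} with $S=\{0,\ldots,n_I-1\}$ and $m=n_{I^c}$. The set $S'$ is the image of $B(n)$ under a linear form with positive integer coefficients, and $g(S')\ge n_I-1$. By \eqref{EQ.Wrap} we obtain $G^*(n)\ge\mu(n)$.

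We turn to the upper bound. Replacing $\alpha_i$ by $-\alpha_i$ only rotates the set of points, and it changes the sign of the $i$th coordinate of every gap vector. At the cost of a factor $2^d$, it is therefore enough to count the set $\mc V$ of gap vectors $v\ge0$. For each $v\in\mc V$ choose $a\in R_v$, and put
\[\sigma=\sigma(v),\qquad b=\sigma-a.\]
Then $0\le a,b\le\sigma\le N$. Also $b\in R_v$, by Lemma \ref{LEM.Sym}, so we are free to exchange $a$ and $b$. The argument has three steps.
\begin{enumerate}
\item[(P1)] As $v$ varies, the boxes $[b,\sigma]$ are pairwise disjoint, and so are the boxes $[a,\sigma]$.
\item[(P2)] If one suitably chosen coordinate is forgotten, the boxes $[b,\sigma]$ still have bounded overlap. For $d=1$ this step alone shows that the number of gaps is bounded.
\item[(P3)] In each coordinate, one of the intervals $[b_i,\sigma_i]$ and $[a_i,\sigma_i]$ meets a fixed small set. Counting the boxes by the points which they contain gives two bounds, which correspond to complementary sets of coordinates.
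\end{enumerate}

\begin{lemma}\label{LEM.Disjoint}
If $v,\tilde v\in\mc V$ and $\tilde v$ is shorter than $v$, then $b\not\le\sigma(\tilde v)$. Consequently the boxes $[b,\sigma]$, for $v\in\mc V$, are pairwise disjoint. The same statements hold with $a$ in place of $b$.
\end{lemma}
\begin{proof}
If $b\le N-\tilde v$ then $0\le b+\tilde v\le N$. So $b+\tilde v\in B(n)$, which contradicts \eqref{EQ.Empty} for $b\in R_v$. A point $x$ common to the boxes of $v$ and $\tilde v$ would satisfy $b\le x\le\sigma(\tilde v)$. The proof for $a$ is the same.
\end{proof}

\begin{lemma}\label{LEM.Overlap}
Fix an index $h$, and consider only those $v\in\mc V$ for which $b_h\le a_h$. No point of $\R^{d-1}$ lies in the box $\prod_{i\ne h}[b_i,\sigma_i]$ for more than $2^{2^{d-1}}$ of these vectors.
\end{lemma}
\begin{proof}
Suppose that a point $x=(x_i)_{i\neq h}$ lies in more. Order the corresponding vectors by length and apply Lemma \ref{LEM.ES}. We obtain $v^1,v^2,v^3$, of increasing length and with data $a^j,b^j,\sigma^j$, such that $\sigma^1_i,\sigma^2_i,\sigma^3_i$ is monotone for each $i\ne h$. The vector $w=v^2-v^1=\sigma^1-\sigma^2$ satisfies $0<\ell(w)<\ell(v^3)$. We will show that
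\begin{equation}\label{EQ.Inside}
0\le a^3_i+w_i\le N_i\quad\text{for all } i,
\end{equation}
which contradicts \eqref{EQ.Empty} for $a^3\in R_{v^3}$.

Let $i\ne h$. If $\sigma^1_i\le\sigma^2_i\le\sigma^3_i$ then $w_i\le0$ and, since $b^3_i\le x_i\le\sigma^1_i$,
\[a^3_i=\sigma^3_i-b^3_i\ge\sigma^2_i-\sigma^1_i=-w_i.\]
If $\sigma^1_i\ge\sigma^2_i\ge\sigma^3_i$ then $w_i\ge0$ and
\[a^3_i+w_i\le\sigma^2_i+w_i=\sigma^1_i\le N_i.\]
In both cases \eqref{EQ.Inside} holds.

It remains to consider $i=h$. For $j<j'$ we have $b^{j'}_i\le x_i\le\sigma^j_i$ for all $i\ne h$. Lemma \ref{LEM.Disjoint} therefore forces $\sigma^j_h<b^{j'}_h$, and so
\[0\le\sigma^1_h<b^2_h\le\sigma^2_h<b^3_h\le a^3_h.\]
This gives $-a^3_h\le w_h\le0$, as required.
\end{proof}

Next we construct the small sets in (P3). Put $\epsilon=1/(2d)$.

\begin{lemma}\label{LEM.Pierce}
For each $m\in\N$ there are sets $Z(m),Z'(m)\subseteq\Z$, with
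\[\#Z(m)\le2d+1\quad\text{and}\quad\#Z'(m)\ll m^{1/d},\]
such that the following holds for all integers $p,q\ge0$ with $p+q<m$.
\begin{enumerate}
\item[(i)] If $p+q+1\ge m^\epsilon(q+1)$ then $[q,p+q]$ meets $Z(m)$.
\item[(ii)] If $p+q+1<m^\epsilon(q+1)$ then $[p,p+q]$ meets $Z'(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z(m)$ consist of the numbers $\lceil m^{j\epsilon}\rceil-1$ with $0\le j\le2d$. In case (i), take the least $j\ge0$ with $m^{j\epsilon}\ge q+1$. Then $j\le2d$ and $q+1\le m^{j\epsilon}\le p+q+1$, so $\lceil m^{j\epsilon}\rceil-1\in[q,p+q]$.

Let $Z'(m)$ consist of the numbers $j2^l$ with $1\le2^l\le m$ and $0\le j<2m^\epsilon$. There are $O(m^\epsilon\log2m)=O(m^{1/d})$ of them. In case (ii), choose $l$ with $2^l\le q+1<2^{l+1}$. The interval $[p,p+q]$ contains $q+1$ consecutive integers, so it contains a multiple $j2^l$ of $2^l$. Since $p+q<2^{l+1}m^\epsilon$, we have $j<2m^\epsilon$.
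\end{proof}

Now we complete the proof. For $v\in\mc V$, let $U$ be the set of indices $i$ for which
\[\sigma_i+1<n_i^\epsilon\left(\min\{a_i,b_i\}+1\right).\]
This set does not change when $a$ and $b$ are exchanged. If it is nonempty, choose $h\in U$ with $n_h$ as large as possible, and exchange $a$ and $b$ if necessary so that $b_h\le a_h$. Having done this, let
\[I=\{i\notin U:b_i\le a_i\}\quad\text{and}\quad J=\{i\notin U:a_i<b_i\}.\]
There are $O(1)$ possibilities for $(I,J,U,h)$, so it is enough to count the vectors $v$ for which these data are fixed. By Lemma \ref{LEM.Pierce},
\begin{itemize}
\item $[b_i,\sigma_i]$ meets $Z(n_i)$ for $i\in I$,
\item $[a_i,\sigma_i]$ meets $Z(n_i)$ for $i\in J$, and
\item $[a_i,\sigma_i]$ meets $Z'(n_i)$ for $i\in U$.
\end{itemize}
Of course every one of these intervals also meets $\{0,\ldots,n_i-1\}$.

Suppose first that $U$ is empty. Then all the boxes $[b,\sigma]$ meet one fixed set of $O(n_J)$ points, and all the boxes $[a,\sigma]$ meet one fixed set of $O(n_I)$ points. By Lemma \ref{LEM.Disjoint}, the number of vectors is $\ll\min\{n_I,n_J\}\le\mu(n)$.

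Suppose next that $U$ is nonempty, and put $I'=I\cup\{h\}$. All the boxes $\prod_{i\ne h}[b_i,\sigma_i]$ meet the set
\[\prod_{i\in I}Z(n_i)\times\prod_{i\notin I'}\{0,\ldots,n_i-1\}.\]
By Lemma \ref{LEM.Overlap}, the number of vectors is $\ll n_{(I')^c}$. On the other hand, all the boxes $[a,\sigma]$ meet the set
\[\prod_{i\in I}\{0,\ldots,n_i-1\}\times\prod_{i\in J}Z(n_i)\times\prod_{i\in U}Z'(n_i).\]
By Lemma \ref{LEM.Disjoint}, the number of vectors is $\ll n_I\,n_U^{1/d}\le n_In_h=n_{I'}$. The smaller of $n_{I'}$ and $n_{(I')^c}$ is at most $\mu(n)$, and Theorem \ref{THM.Order} follows.

\section{Proof of Theorem \ref{THM.Exact}}

For the lower bound, let $S_1=\{0,\ldots,n_1-1\}$, and let $S_{j+1}$ be obtained from $S_j$ by Lemma \ref{LEM.Ladder} with $m=n_{j+1}$. By induction
\[\#S_j=n_1\cdots n_j\quad\text{and}\quad\max S_j+1\le4^{j-1}n_1\cdots n_j.\]
The hypothesis gives $\max S_j\le n_{j+1}-2$, so the lemma applies at each step and yields $g(S_{j+1})\ge g(S_j)+n_1\cdots n_j$. As $g(S_1)=1$, we have $g(S_d)\ge1+\Sigma(n)$. The set $S_d$ is the image of $B(n)$ under a linear form with positive integer coefficients, so \eqref{EQ.Wrap} gives $G^*(n)\ge\Sigma(n)+2$. For $d\ge3$ this exceeds $n_1\cdots n_{d-1}$ by more than $n_1$, which can be arbitrarily large. Hence \eqref{EQ.GS} is false.

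For the upper bound we regard the sets $R_v$ as a partition of the grid $B(n)$, a point of view due to Chevallier \cite{Che}. We will assign a cost to each subset of the grid. The total cost of the partition will be about $2\Sigma(n)$, and all but boundedly many of its parts will cost at least $2$.

For a finite set $R$ of integer points, let $s_i(R)$ be the number of $t\in R$ with $t-e_i\notin R$. This is the number of maximal segments of $R$ in direction $i$. The following count is the one used by Liang \cite{Lia} in his proof of the Steinhaus Theorem and its extension to several progressions.

\begin{lemma}\label{LEM.Segments}
For each $i$ we have $\sum_vs_i(R_v)\le3\,\#B(n)/n_i$.
\end{lemma}
\begin{proof}
Let $t\in R_v$ and $t-e_i\notin R_v$. There are three possibilities. The first is that $t_i=0$, and the second is that $(t+v)_i=0$. Otherwise both $t-e_i$ and $t+v-e_i$ lie in $B(n)$, so there is a $w$ with $0<\ell(w)<\ell(v)$ and $t-e_i+w\in B(n)$. Then $t+w$ belongs to $(B(n)+e_i)\setminus B(n)$, and $(t+w)\cdot\alpha$ lies in the gap which begins at $t\cdot\alpha$. In each of the three cases $t$ is determined by a point of a set with $\#B(n)/n_i$ elements, namely by $t$, $t+v$ or $t+w$.
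\end{proof}

For $0\le j\le d$ let $B_j=B(n_1,\ldots,n_j)$, where $B_0$ is a single point. Define the cost of $R\subseteq B_j$ by
\[\Phi_j(R)=\frac{\#R}{n_1\cdots n_j}+\sum_{i=1}^j\frac{s_i(R)-\#R/n_i}{n_{i+1}\cdots n_j}.\]
Since the sets $R_v$ partition $B(n)$, Lemma \ref{LEM.Segments} gives
\begin{equation}\label{EQ.Total}
\sum_v\Phi_d(R_v)\le1+2\sum_{i=1}^dn_1\cdots n_{i-1}=2\Sigma(n)+3.
\end{equation}

We need two properties of the cost. First, $2s_i(R)$ is the number of edges of the integer lattice in direction $i$ which have exactly one end in $R$. Checking one edge at a time, we see that
\begin{equation}\label{EQ.Submod}
\Phi_j(R)+\Phi_j(R')\ge\Phi_j(R\cup R')+\Phi_j(R\cap R').
\end{equation}
Second, for $j\ge1$ define the layers and columns of $R\subseteq B_j$ by
\[R^y=\{c\in B_{j-1}:(c,y)\in R\}\quad\text{and}\quad H_c=\{y:(c,y)\in R\}.\]
Separating the term $i=j$ in the definition, and noting that each nonempty column contains a segment, we obtain
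\begin{equation}\label{EQ.Recursion}
\Phi_j(R)\ge\sum_{c:\,H_c\ne\emptyset}\left(1-\frac{\#H_c}{n_j}\right)+\frac1{n_j}\sum_y\Phi_{j-1}(R^y).
\end{equation}
All the terms on the right are nonnegative.

By an \textbf{orthant at} $z$ we mean a product of closed half-lines whose endpoints are the coordinates of $z$.

\begin{lemma}\label{LEM.Cost}
Let $R\subseteq B_j$ be nonempty.
\begin{enumerate}
\item[(i)] $\Phi_j(R)\ge1$.
\item[(ii)] If $R$ is symmetric about a point $z$ and misses an orthant at $z$, then $\Phi_j(R)\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$, part (i) is clear and the hypothesis of (ii) cannot hold.

For (i), choose a nonempty column $H_c$. At least $\#H_c$ layers are nonempty, so \eqref{EQ.Recursion} gives $\Phi_j(R)\ge(1-\#H_c/n_j)+\#H_c/n_j=1$.

For (ii), write $z=(z',z_j)$ and write the orthant as $O'\times O''$, where $O''$ is a half-line. Let $c^*=2z'-c$ and $y^*=2z_j-y$. Choose $c$ with $H_c$ nonempty, taking $c\in O'$ if this is possible. Put $H=H_c$ and $H^*=H_{c^*}=\{y^*:y\in H\}$. We claim that
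\begin{equation}\label{EQ.Claim}
c\ne c^*\quad\text{and}\quad\sum_y\Phi_{j-1}(R^y)\ge2\,\#H.
\end{equation}

If $c\in O'$ then $H$ misses $O''$, so $H$ and $H^*$ lie strictly on opposite sides of $z_j$. Thus $c\ne c^*$, there are at least $2\#H$ nonempty layers, and \eqref{EQ.Claim} follows from (i).

If $c\notin O'$ then every layer misses $O'$, and $c\ne c^*$ because $z'\in O'$. For $y\in H\cap H^*$, the sets $R^y\cup R^{y^*}$ and $R^y\cap R^{y^*}$ both contain $c$, are symmetric about $z'$, and miss $O'$. By induction and \eqref{EQ.Submod},
\[\Phi_{j-1}(R^y)+\Phi_{j-1}(R^{y^*})\ge4.\]
The set $H\cap H^*$ is preserved by $y\mapsto y^*$, so its layers contribute at least $2\#(H\cap H^*)$ in total. Every other layer with $y\in H\cup H^*$ contributes at least $1$. The sum is at least $\#H+\#H^*$, which proves \eqref{EQ.Claim}.

Finally, keeping the columns $c$ and $c^*$ in \eqref{EQ.Recursion}, we conclude that $\Phi_j(R)\ge2(1-\#H/n_j)+2\#H/n_j=2$.
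\end{proof}

By Lemma \ref{LEM.Sym}, the set $R_v$ is symmetric about $\sigma(v)/2$. Let $t_v$ be obtained from $\sigma(v)/2$ by rounding each coordinate down, and call a gap vector $v$ \textbf{central} if $t_v\in R_v$.

\begin{lemma}\label{LEM.Central}
There are at most $2^{d+1}-1$ central gap vectors. For every other gap vector, $R_v$ misses an orthant at $\sigma(v)/2$.
\end{lemma}
\begin{proof}
Suppose that $v$ is central, and let $y$ be the midpoint of the gap which begins at $t_v\cdot\alpha$. Then
\[2y=(2t_v+v)\cdot\alpha=(N-\delta)\cdot\alpha\pmod1,\]
where $\delta=\sigma(v)-2t_v\in\{0,1\}^d$. These equations have $2^{d+1}$ solutions $(\delta,y)$. For the $\delta$ with $N-\delta\in2\Z^d$, one solution is $y=\frac12(N-\delta)\cdot\alpha$, which is an endpoint of a gap and so not a midpoint. Since $y$ determines $v$, the first statement follows.

Now suppose that $v$ is not central. The set $B(n)\cap(B(n)-v)$ is a nonempty box of integer points, symmetric about $\sigma(v)/2$, so it contains $t_v$. Hence \eqref{EQ.Empty} fails at $t_v$, and there is a $w$ with $0<\ell(w)<\ell(v)$ and $t_v+w\in B(n)$. Let $O$ be the orthant defined by
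\[x_i\le\sigma(v)_i/2\ \text{ if }w_i\ge0,\qquad x_i\ge\sigma(v)_i/2\ \text{ if }w_i<0.\]
For $t\in O\cap B(n)$, each coordinate $t_i+w_i$ lies between $t_i$ and $(t_v)_i+w_i$. So $t+w\in B(n)$, and therefore $t\notin R_v$.
\end{proof}

Combining Lemmas \ref{LEM.Cost} and \ref{LEM.Central} with \eqref{EQ.Total}, we find that
\[2G(\alpha,B(n))-(2^{d+1}-1)\le\sum_v\Phi_d(R_v)\le2\Sigma(n)+3.\]
This is the upper bound in Theorem \ref{THM.Exact}.

\section{Proofs of Theorems \ref{THM.Poly} and \ref{THM.Freq}}\label{SEC.Poly}

In this section implied constants may depend on $P$ and $\mc U$, but not on $r$ or $\alpha$.

We begin with the upper bound in Theorem \ref{THM.Poly}. A general polytope has no central symmetry, so in place of the boxes used above we use a discrete form of Macbeath's regions \cite{Mac}. Write
\[P=\{x:f_j(x)\le h_j\text{ for }1\le j\le s\},\]
where the $f_j$ are linear forms with integer coefficients. For $t\in rP\cap\Z^d$ define integers $l_j\ge0$ by
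\[2^{l_j}\le\lfloor rh_j\rfloor-f_j(t)+1<2^{l_j+1},\]
and put
\[M(t)=\{u\in\R^d:|f_j(u)|<2^{l_j}\text{ for all }j\}.\]
Since the $f_j$ take integer values on $\Z^d$, we have
\begin{equation}\label{EQ.Mac}
t\pm u\in rP\quad\text{for all }u\in M(t)\cap\Z^d.
\end{equation}
Each $M(t)$ contains a fixed ball about $0$ and has diameter $O(r)$. If $t$ and $\tilde t$ have the same exponents $l_j$, then $t-\tilde t\in M(t)$.

For each gap vector $v$ choose $t\in R_v$, and sort the gap vectors into classes according to the exponents of $t$ and of $t+v$. There are $O((\log r)^{2s})$ classes. Fix one of them, and let $M=M(t)$ and $M'=M(t+v)$ be its two regions. Suppose that $v$ and $\tilde v$ belong to this class, with chosen points $t$ and $\tilde t$, and that $\tilde v$ is shorter than $v$. Then
\[u=v-\tilde v=\big((t+v)-(\tilde t+\tilde v)\big)-(t-\tilde t)\in M+M'.\]
Both $u$ and $\tilde v=v-u$ are nonzero and shorter than $v$. By \eqref{EQ.Empty}, neither $t+u$ nor $(t+v)-u$ lies in $rP$. So \eqref{EQ.Mac} shows that $u\notin M$ and $u\notin M'$.

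It follows that, as $v$ runs over the class, the sets $v+\frac12M$ are pairwise disjoint and lie in a single translate of $2(M+M')$. The same is true of the sets $v+\frac12M'$. By Lemma \ref{LEM.John}, the number of vectors in the class is
\[\ll\frac{|M+M'|}{\max\{|M|,|M'|\}}\ll r^\kappa.\]
This proves the upper bound.

For the lower bound we choose $\alpha$ so that the points fall into clusters, indexed by slices of $rP$ parallel to a subspace of dimension $\kappa$. We then count the gaps between neighboring clusters. Take $F_0,F_1,V$ and $\psi$ from Lemma \ref{LEM.Faces}, and let $V'\supseteq V$ be a rational subspace of dimension $\kappa+1\le d$. Choose a basis of $\Z^d$ whose first $\kappa+1$ vectors span $V'$. Choose $\beta\in\mc U$ so that its inner products with these vectors are rational, while its inner products with the others, together with $1$, are linearly independent over $\Q$. Then
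\[\Gamma=\{x\in\Z^d:x\cdot\beta\in\Z\}\]
is a lattice in $V'$, and $\Gamma_0=\Gamma\cap V$ is a lattice in $V$. Write $\Gamma=\Gamma_0\oplus\Z u$, and let $\chi$ be a linear form which vanishes on $V$ and has $\chi(u)=1$.

Given $r$, define $\alpha$ by
\[x\cdot\alpha=x\cdot\beta+\eta\chi(x)+\eta^2\psi(x),\]
where $\eta>0$ is small in terms of $r$. Then $\alpha\in\mc U$. The integer points of $rP$ in different cosets of $\Gamma$ are sent to disjoint short arcs of the circle. Within one coset they are ordered first by $\chi$ and then by $\psi$. Consequently, suppose that both of the sets
\[rP\cap(x+\Gamma_0)\quad\text{and}\quad rP\cap(x+u+\Gamma_0)\]
are nonempty, for some $x\in\Z^d$. Then there is a gap from the point which maximizes $\psi$ on the first to the point which minimizes $\psi$ on the second. The difference $v(x)$ of these two points lies in $u+\Gamma_0$, and the gap has length $\eta+\eta^2\psi(v(x))$. Since $\psi$ is injective on $\Gamma_0$, different vectors $v(x)$ give different lengths.

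It remains to count these vectors. For $y\in\R^d$ let $p_j(y)$ be the point where $y+V$ meets the affine hull of $F_j$. By parts (i) and (ii) of Lemma \ref{LEM.Faces}, there is a closed ball $O$ such that $p_j(O)$ lies in the relative interior of $F_j$, for $j=0,1$. Let $x\in rO\cap\Z^d$ and put $z_j=rp_j(x/r)$. The slice $rP\cap(x+V)$ is contained in $z_j+(K(F_j)\cap V)$, and it agrees with this cone within a distance $\gg r$ of $z_j$. The cone $K(F_j)\cap V$ has nonempty interior in $V$, because $V$ is complementary to $T(F_j)$. So for large $r$ the slice contains a point of $x+\Gamma_0$ within $O(1)$ of $z_j$. By part (iii), we have $\psi(w)\gg\|w\|$ on $K(F_0)\cap V$ and $-\psi(w)\gg\|w\|$ on $K(F_1)\cap V$. Hence the minimum of $\psi$ on $rP\cap(x+\Gamma_0)$ is attained within $O(1)$ of $z_0$, and the maximum within $O(1)$ of $z_1$. Whenever $x$ and $x+u$ lie in $rO$, we therefore have
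\[v(x)=r\,(p_0-p_1)(x/r)+O(1).\]

The affine map $p_0-p_1$ takes values in $V$. The restriction of its linear part to $T(F_0)$ has kernel $T(F_0)\cap T(F_1)$, which has dimension $d-2\kappa$. The rank of this restriction is therefore $\kappa$, and the map is onto $V$. It follows that the vectors $v(x)$ come within $O(1)$ of every point of a ball in $V$ of radius $\gg r$. There are thus $\gg r^\kappa$ of them, and this completes the proof of Theorem \ref{THM.Poly}.

Finally we prove Theorem \ref{THM.Freq}. The inequality for the upper limit follows from Lemma \ref{LEM.Product} and Theorem \ref{THM.Poly}. If $P$ is a box with sides parallel to the axes then $rP\cap\Z^d$ is a translate of some $B(n)$ with every $n_i\ll r$. One of the sets $I$ and $I^c$ always has at most $\kappa$ elements, so $\mu(n)\ll r^\kappa$, and the last statement of the theorem follows from Theorem \ref{THM.Order}.

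For $j\in\N$, let $\mc L_j$ be the set of $L$ for which there is an $r\ge j$ with
\[G(\alpha^{(i)},rP)>r^{\kappa-1/j}\quad\text{for all }1\le i\le k-d.\]
This set is open, by Lemma \ref{LEM.LSC}. The map $L\mapsto(\alpha^{(1)},\ldots,\alpha^{(k-d)})$ is a linear isomorphism, and the lower bound in Theorem \ref{THM.Poly} holds for all large $r$. Applying it to each $\alpha^{(i)}$ with the same $r$, we see that $\mc L_j$ is dense. By Baire's Theorem, the maps $L$ which lie in every $\mc L_j$ and have algebraically independent entries form a dense $G_\delta$ set. For each of them $E$ is totally irrational, and the case of equality in Lemma \ref{LEM.Product} gives
\[\limsup_{r\to\infty}\frac{\log\#\xi_2(r)}{\log r}\ge\kappa(k-d).\]
This completes the proof.

\begin{thebibliography}{99}

\bibitem{BGS} A.~Balog, A.~Granville and J.~Solymosi, \emph{Gaps between fractional parts, and additive combinatorics}, Q. J. Math. 68 (2017), 1--11.

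\bibitem{BHJRS} P.~M.~Bleher, Y.~Homma, L.~L.~Ji, R.~K.~W.~Roeder and J.~D.~Shen, \emph{Nearest neighbor distances on a circle: multidimensional case}, J. Stat. Phys. 146 (2012), 446--465.

\bibitem{Che} N.~Chevallier, \emph{Three distance theorem and grid graph}, Discrete Math. 223 (2000), 355--362.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. 2 (1935), 463--470.

\bibitem{GS} J.~F.~Geelen and R.~J.~Simpson, \emph{A two dimensional Steinhaus theorem}, Australas. J. Combin. 8 (1993), 169--197.

\bibitem{Hay} A.~Haynes, \emph{Gaps theorems for linear forms with cubic coefficients}, arXiv:2610.07471.

\bibitem{HKSW} A.~Haynes, H.~Koivusalo, L.~Sadun and J.~Walton, \emph{Gaps problems and frequencies of patches in cut and project sets}, Math. Proc. Cambridge Philos. Soc. 161 (2016), 65--85; arXiv:1411.0578.

\bibitem{HM} A.~Haynes and J.~Marklof, \emph{Higher dimensional Steinhaus and Slater problems via homogeneous dynamics}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 537--557.

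\bibitem{John} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R.~Courant on his 60th Birthday, Interscience, New York, 1948, 187--204.

\bibitem{Lia} F.~M.~Liang, \emph{A short proof of the $3d$ distance theorem}, Discrete Math. 28 (1979), 325--326.

\bibitem{Mac} A.~M.~Macbeath, \emph{A theorem on non-homogeneous lattices}, Ann. of Math. 56 (1952), 269--293.

\bibitem{Sos} V.~T.~S\'os, \emph{On the distribution mod 1 of the sequence $n\alpha$}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 1 (1958), 127--134.

\bibitem{Sur} J.~Sur\'anyi, \emph{\"Uber die Anordnung der Vielfachen einer reellen Zahl mod 1}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 1 (1958), 107--111.

\bibitem{Swi} S.~\'Swierczkowski, \emph{On successive settings of an arc on the circumference of a circle}, Fund. Math. 46 (1959), 187--189.

\end{thebibliography}

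\end{document}
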